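\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\dbs}{\bar{\partial}^{\ast}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Representations on Henkin-Leiterer domains]
{Integral representations and uniform estimates on Henkin-Leiterer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent $(0,q)$-forms, $q\ge1$, on an $n$-dimensional Henkin-Leiterer
domain by the canonical operators of the $\db$-Neumann problem, and we bound
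the kernels. The defining function need not be Morse and the metric is
arbitrary. The exponent $3(n+2)$ of the weight in the known $L^\infty$
estimate is lowered to $n-q-1$ for $q\le n-2$. For $q\ge n-1$ no weight is
needed, and we find the optimal exponent. In dimension two the Bergman
projection is bounded on unweighted $L^p$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth strictly pseudoconvex domain, the integral representation of Lieb
and Range \cite{LR} bounds a $(0,q)$-form $f$ uniformly in terms of $\db f$ and
$\dbs f$. Ehsani \cite{Eh1} carried it over to certain domains with singular
boundary points.

Let $X$ be a connected Hermitian manifold of dimension $n\ge2$. A
\emph{Henkin-Leiterer domain} is a set $D=\{r<0\}\subset\subset X$, where $r$ is
smooth near $\overline D$ and strictly plurisubharmonic near $\partial D$. The
function $\gamma=|\partial r|$ may vanish on $\partial D$. We write $\Dom_q$ for
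$L^2_{0,q}(D)\cap\Dom(\db)\cap\Dom(\dbs)$.

\begin{thrm}[Ehsani]
Suppose that $r$ is a Morse function and that the metric is the Levi metric of
$r$ near $\partial D$. For $f\in\Dom_q$, $q\ge1$, the form $\gamma^3f$ is given,
up to error terms, by integral operators applied to $\db f$ and $\dbs f$, and
\begin{equation}\label{old}
\|\gamma^{3(n+2)}f\|_\infty\lesssim
\|\gamma^2\db f\|_\infty+\|\gamma^2\dbs f\|_\infty+\|f\|_2 .
\end{equation}
\end{thrm}

Later papers treat $C^k$ estimates \cite{Eh2,Eh3} and the Neumann operator
\cite{EL2}. They keep the Morse condition, and the weight in \cite{EL2} is again
$\gamma^{3(n+2)}$. Under the Morse condition the Bergman projection is known to
map $L^p$, $2<p<\infty$, into $L^p(\gamma^k dV)$ for large $k$ \cite{EL1,Eh3}.
On the other hand, non-canonical solutions of the $\db$-equation satisfy
unweighted estimates with no Morse condition \cite{HL,Bu}.

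Here we drop the hypotheses on $r$ and on the metric, and we reduce or remove
the weights. Put
\[
\sigma=(\gamma^2+|r|)^{1/2},\qquad \Sigma=\{z\in\partial D:\gamma(z)=0\}.
\]
Then $\gamma\le\sigma$, and $\gamma\approx\sigma$ near $\partial D$ if $r$ is
Morse. Our exponents are
\[
m=\begin{cases} n-q-1& \mbox{for }1\le q\le n-2\\ -1&\mbox{for } q=n-1,\,n,
\end{cases}
\qquad m_+=\max(m,0).
\]
Throughout, $p$ and $s$ satisfy
\begin{equation}\label{ps}
2\le p\le s\le\infty,\quad p<\infty,\quad
\frac1s\ge\frac1p-\frac1{2n+2},\quad (p,s)\ne(2n+2,\infty),
\end{equation}
unless another range is given. For $p>2n+2$ we set
$\alpha=\frac12-\frac{n+1}p$.

Let $T_q:L^2_{0,q+1}(D)\to L^2_{0,q}(D)$ be the minimal solution operator for
$\db$, extended by zero on the orthogonal complement of the range of $\db$, with
$T_n=0$. Let $H_q$ be the orthogonal projection onto $\ker\db\cap\ker\dbs$.

\begin{thrm}\label{rep}
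Let $D$ be any Henkin-Leiterer domain, with any Hermitian metric on $X$, and let
$1\le q\le n$. Then $H_q$ has finite rank and
\begin{equation}\label{hodge}
f=T_q\db f+T_{q-1}^\ast\dbs f+H_qf,\qquad f\in\Dom_q .
\end{equation}
If $S$ is one of $T_q$, $T_{q-1}^\ast$, $H_q$, then
$\|\sigma^{m_+}Sg\|_s\lesssim\|g\|_p$. On $L^p$, $p>2n+2$, the operator $S$ is
given by a kernel $\mathscr S(\zeta,z)$ with
\[
\sup_{z\in D}\ \sigma(z)^{m_+}\|\mathscr S(\cdot,z)\|_{L^\ell(D)}<\infty,
\qquad 1\le\ell<\frac{2n+2}{2n+1}.
\]
\end{thrm}

Formula (\ref{hodge}) is the Hodge decomposition, so the content of the theorem
lies in the bounds. They carry no weight when $q\ge n-1$.

Let $\nu$ be the least rank of the real Hessian of $r$ on $\Sigma$, with
$\nu=2n$ if $\Sigma$ is empty. The kernel of this Hessian contains no complex
line, so $\nu\ge n$. In the Morse case $\nu=2n$.

\begin{thrm}\label{sup}
In the same setting let $b<1+\nu/2$ and $a\ge\max(m,b-1)$. Then
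\begin{equation}\label{new}
\|\sigma^af\|_\infty\lesssim
\|\sigma^b\db f\|_\infty+\|\sigma^b\dbs f\|_\infty+\|f\|_2,
\qquad f\in\Dom_q .
\end{equation}
If $\Sigma\neq\emptyset$, then (\ref{new}) fails for $a<b-1$.
\end{thrm}

Thus $3(n+2)$ in (\ref{old}) can be replaced by $\max(n-q-1,1)$. This is optimal
for $q\ge n-2$, hence for every $q\ge1$ in dimensions two and three. For
$q\ge n-1$ and bounded $\db f$, $\dbs f$, we even get $|f|\lesssim\sigma$, again
with the optimal exponent. Two more unweighted results follow.

\begin{thrm}\label{extra}
In the same setting:
\begin{enumerate}
\item[i)] If $q\ge n-1$ and $2n+2<p<\infty$, then
$\|f\|_{C^\alpha(\overline D)}\lesssim\|\db f\|_p+\|\dbs f\|_p+\|f\|_2$ for
$f\in\Dom_q$.
\item[ii)] If $n=2$, the Bergman projection is bounded on $L^p(D)$ for
$1<p<\infty$.
\end{enumerate}
\end{thrm}

We do not know whether the restriction $a\ge m$ can be relaxed for $q\le n-2$.
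Also, unlike those of \cite{Eh1}, our kernels are not given by explicit
formulas.

The proofs have two parts. On a ball of radius comparable to $\sigma(\zeta)$
about $\zeta$, the domain becomes uniformly smooth after a dilation. This reduces
a bound for $f(\zeta)$ to a bound for the $L^2$ mass of $f$ on that ball
(Section \ref{secloc}). To bound the mass we show that the projection onto
$\ker\db$ is continuous for weights which are \emph{quotients} of two partially
plurisuperharmonic functions (Section \ref{secw}). The numerator contributes $q$
powers of $\sigma$, or $n$ powers when $q=n-1$, and the denominator one more.

\section{Local estimates}\label{secloc}

Let $d$ be the distance on $X$. The smooth function $\gamma^2-r$ equals
$\sigma^2$ on $\overline D$ and has gradient $O(\sigma)$ there. By Taylor's
formula,
\begin{equation}\label{lip}
|\sigma(z)-\sigma(\zeta)|\lesssim d(z,\zeta),\qquad z,\zeta\in\overline D .
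\end{equation}
For $\zeta\in D$ we always write $\rho=\sigma(\zeta)$. Let $B_\zeta$ be the ball
of radius $c\rho$ about $\zeta$. The constant $c$ is so small that
$\sigma\approx\rho$ on $\overline D\cap3B_\zeta$, and that $3B_\zeta$ lies in one
of finitely many fixed charts. By (\ref{lip}) and Vitali's lemma, $D$ is covered
by a sequence of such balls whose doubles have bounded overlap. We fix such a
covering. For $B=B_\zeta$ or $2B_\zeta$ we put
\[
\av{F}_{p,B}=\rho^{-2n/p}\|F\|_{L^p(D\cap B)} .
\]
Let $\dd=\db+\dbs$. On distributions, $\dbs$ means the formal adjoint.

\begin{defn}
For $q\ge1$, $\mathscr F_q$ is the space of sums $F=F_q+\dots+F_n$ with
$F_j\in\Dom_j$. A square integrable form $g$ is a \emph{datum} for $F$ if
$h=\dd F-g$ is a $\db$-closed $(0,q-1)$-form.
\end{defn}

In particular $\dd F$ is itself a datum.

\begin{prop}\label{local}
Let $F\in\mathscr F_q$ have the datum $g$. Uniformly in $\zeta\in D$,
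\begin{equation}\label{locest}
\av{F}_{s,B_\zeta}+\rho\av{\dd F}_{p,B_\zeta}\lesssim
\rho\av{g}_{p,2B_\zeta}+\av{F}_{2,2B_\zeta}.
\end{equation}
If $p>2n+2$, the right side also bounds $\rho^\alpha$ times the $C^\alpha$
seminorm of $F$ on $D\cap B_\zeta$.
\end{prop}

For a fixed smooth domain, estimates of this kind are known \cite{LR,BGS}. We
need uniform constants and therefore give a proof. It uses approximation by the
Heisenberg group $\mathbb H^{n-1}$, an idea of Folland and Stein \cite{FS}.

Let $\mathbb G=\mathbb H^{n-1}\times\mathbb R_\tau$, with the standard left
invariant horizontal fields $X_1,\dots,X_{2n-2}$. We give $\tau$ weight two, so
the homogeneous dimension is $Q=2n+2$. Let $|x|$ be a homogeneous norm and
$W=\{|x|<1,\ \tau<0\}$.

\begin{lemma}\label{model}
Let $(M,(c_{jk}))$ range over a compact set of pairs of positive definite
Hermitian matrices. There is $\epsilon>0$ with the following property. Let
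$u,g_0,\dots,g_{2n-2}$ be vector valued functions on $\{\tau<0\}$ which vanish
outside $W$, with $u,X_ju\in L^2$ and $g_j\in L^p$. Suppose that
\[
\partial_\tau u-\sum X_j(C_{jk}X_ku)=g_0+\sum X_jg_j\qquad\mbox{on }\{\tau<0\},
\]
where $|C_{jk}-c_{jk}M|\le\epsilon$ on the support of $u$. Then
$\|u\|_s+\sum\|X_ju\|_p\lesssim\sum\|g_j\|_p$. For $p>Q$ the Euclidean $C^\alpha$
norm of $u$ has the same bound.
\end{lemma}

\begin{proof}
By compactness we may fix the pair, and we may take $M$ diagonal. Then
$\mathscr P=\partial_\tau-M\sum c_{jk}X_jX_k$ splits into scalar operators. Let
$\xi$ be a smooth vector of a unitary representation of $\mathbb G$ which is
annihilated by one of them, or by its transpose. Pairing with $\xi$ and taking
real parts gives $X_j\xi=0$ for all $j$. Hence $\partial_\tau\xi=0$ as well, and
$\xi$ is invariant. These operators are thus injective on smooth vectors in every
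nontrivial irreducible representation, which by \cite{HN} makes them
hypoelliptic. By \cite[Theorem 2.1]{Fo}, $\mathscr P$ then has a fundamental
solution $K$, smooth off the origin and homogeneous of degree $2-Q$.

Extend $g=(g_j)$ by zero and put $\mathscr Kg=(g_0+\sum X_jg_j)\ast K$. The
kernels of $\mathscr K$ have degree $2-Q$ or $1-Q$, and those of $X_k\mathscr K$
have degree $1-Q$ or $-Q$. Homogeneous distributions of degree $-Q$ which are
smooth off the origin act boundedly on $L^p$. Those of degree $1-Q$ map $L^p$ to
$L^s$ when $1/s=1/p-1/Q>0$; see \cite[\S1]{Fo}. With Young's inequality for the
remaining cases we obtain
\begin{equation}\label{kg}
\|\mathscr Kg\|_{L^s(W)}+\sum\|X_k\mathscr Kg\|_{L^p(W)}\lesssim\|g\|_p .
\end{equation}
Let $p>Q$ and let $K_1$ be a kernel of $\mathscr K$. On bounded sets
$\|K_1(\cdot\,y)-K_1\|_{p'}\lesssim|y|^{1-Q/p}$, by the size of $K_1$ for
$|x|\lesssim|y|$ and the mean value theorem elsewhere. The homogeneous distance
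is locally bounded by a multiple of the square root of the Euclidean one, so
$\|\mathscr Kg\|_{C^\alpha(W)}\lesssim\|g\|_p$.

Put $e_{jk}=C_{jk}-c_{jk}M$ on the support of $u$ and $e_{jk}=0$ elsewhere. Let
$g_0'=g_0$ and $g'_j=g_j+\sum e_{jk}X_ku$. On $\{\tau<0\}$ the function
$w=u-\mathscr Kg'$ solves $\mathscr Pw=0$, so it is smooth there. It is
$O(|x|^{2-Q})$ at infinity. Let $\chi_R$ be a dilated cutoff, equal to $1$ for
$|x|\le R$ and to $0$ for $|x|\ge2R$. Pair the equation with $\chi_R^2w$ over
$\{\tau<\tau_0\}$, $\tau_0<0$, and take real parts. This gives
\[
\int_{\tau=\tau_0}\chi_R^2|w|^2\lesssim
R^{-2}\int_{R<|x|<2R,\ \tau<0}|w|^2=O(R^{2-Q}).
\]
Hence $u=\mathscr Kg'$ on $W$. So $U=(X_ku)$ solves
$U=X\mathscr K(0,eU)+X\mathscr Kg$. For small $\epsilon$ the right side is a
contraction both in $L^2(W)$ and in $L^p(W)$. Therefore
$\|U\|_p\lesssim\|g\|_p$, and the bounds for $\mathscr K$ applied to $g'$ finish
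the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
In a chart, replace $r$ by $\rho^{-2}r(\zeta+\rho z)$ and dilate the metric
accordingly. All derivatives of the new function and metric are bounded
independently of $\zeta$. At boundary points in the dilated $3B_\zeta$, the Levi
form is bounded below. So is $|dr|$, because $\gamma=\sigma\approx\rho$ there
before dilation. All constants and neighborhoods below depend only on these
bounds, and we may assume $\rho=1$.

It is enough to prove the estimates near each point with $\|g\|_p+\|F\|_p$, taken
on a larger neighborhood, on the right. Indeed, finitely many applications with
smaller exponents lead from $F\in L^2$ to $F\in L^p$.

The operator $\dd^2$ preserves degrees and has a real scalar elliptic principal
part $-\Delta$. We have $\dd^2F=\dd g+\dbs h$, and the last term has degree
$q-2$. So each coefficient $\phi$ of $F$ in a smooth frame satisfies
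\begin{equation}\label{ell}
\Delta\phi=\operatorname{div}G_1+G_0,\qquad |G_0|+|G_1|\lesssim|g|+|F| .
\end{equation}
Away from the boundary we conclude by the interior $W^{1,p}$ estimate and the
Sobolev embedding.

Near a boundary point choose an orthonormal frame $\omega^1,\dots,\omega^n$ of
$(1,0)$-forms with $\omega^n=\partial r/|\partial r|$, and let $L_1,\dots,L_n$ be
the dual frame. Write $F=u+\bar\omega^n\wedge v$, with $u$ and $v$ free of
$\bar\omega^n$, and put $\pi F=u$. We call combinations of $L_j,\bar L_j$, $j<n$,
horizontal. Assume for the moment that
\begin{equation}\label{apriori}
v\in W^{1,2},\quad v|_{\partial D}=0,\quad
\mbox{and the horizontal derivatives of $u$ are in } L^2 .
\end{equation}
By (\ref{ell}) and the $W^{1,p}$ estimate for the Dirichlet problem, $v$ lies
locally in $W^{1,p}$ with the required bound. Thus $G=|g|+|F|+|\nabla v|$ is
controlled in $L^p$.

We take coordinates in $\mathbb G$, centered at our point, in which $\tau=r$ and
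the $X_j$ span the horizontal fields. They exist by Darboux's theorem with the
parameter $\tau$, applied to $d^cr$ on the level sets of $r$. Moser's proof gives
uniform bounds: after a linear change the contact form and its differential are
standard at the origin, and one integrates the Gray vector field of the segment
joining it to the standard form. Let $\beta=\partial r(\partial_\tau)$, so that
$\re\beta=1/2$. Adding a multiple of $\tau$ to the central coordinate of
$\mathbb H^{n-1}$, we arrange that $\beta(0)=1/2$.

We write $\equiv$ for equality modulo distributions $g_0+\sum X_jg_j$ with
$|g_j|\lesssim G$. Horizontal first derivatives of $u$ are $\equiv0$. Let
$\varepsilon_j$ be exterior multiplication by $\bar\omega^j$ and $\iota_j$ its
adjoint. On forms free of $\bar\omega^n$, the operator $\dd_b=\pi\dd$ equals
$\sum_{j<n}(\varepsilon_j\bar L_j-\iota_jL_j)$ up to order zero. The equation
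$\dd F=g+h$ gives
\begin{equation}\label{tang}
\dd_bu=\pi h+O(G),\qquad \bar L_nu=O(G).
\end{equation}
The form $h$ does not enter the second relation because
$\bar\omega^n\wedge\bar L_nu$ has degrees greater than $q$. Since $\pi\db$
annihilates multiples of $\db r$, we have $\pi\db\pi h=\pi\db h=0$. So
$\dd_b\pi h$ has degree $q-2$. Apply $\dd_b$ to the first relation and keep the
degrees $\ge q$. The brackets $[L_j,L_k]$, $j,k<n$, are horizontal, and we find
\begin{equation}\label{boxb}
-\sum_{j<n}L_j\bar L_ju+\sum_{j,k<n}\varepsilon_j\iota_k[L_k,\bar L_j]u\equiv0 .
\end{equation}

Let $N=L_n/|\partial r|$ and let $(\ell_{kj})$ be the Levi matrix. Modulo
horizontal fields, $[L_k,\bar L_j]=\ell_{kj}(N-\bar N)$ and
$\partial_\tau=\beta N+\bar\beta\bar N$. By (\ref{tang}),
$(N-\bar N)u\equiv\beta^{-1}\partial_\tau u$. For a small fixed $\theta\in(0,1)$
the Hermitian matrix
\[
\Lambda=\sum\ell_{kj}\varepsilon_j\iota_k-\theta\sum\ell_{jj}
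\]
is uniformly positive on forms of positive degree free of $\bar\omega^n$. Now
(\ref{boxb}) reads
\[
\beta^{-1}\Lambda\partial_\tau u
-\sum_{j<n}\big((1-\theta)L_j\bar L_j+\theta\bar L_jL_j\big)u\equiv0 .
\]
The sum is $\equiv\sum c_{jk}X_jX_ku$ with $(c_{jk})$ Hermitian and uniformly
positive. Hence
\[
\partial_\tau u-\sum X_j(\beta c_{jk}\Lambda^{-1}X_ku)\equiv0 .
\]
The same holds for $\chi u$, where $\chi$ is a cutoff with small support. Lemma
\ref{model} gives the bounds for $u$ and $X_ju$. With (\ref{tang}) and the bound
for $v$ they give those for $F$ and $\dd F$.

It remains to justify (\ref{apriori}). It holds for elements of $\mathscr F_q$
which are smooth up to the boundary. For these, the argument above with $p=2$ and
$g=\dd F$ bounds the norms in (\ref{apriori}) by $\|F\|_2+\|\dd F\|_2$. A form in
$\Dom_j$ supported near a smooth boundary point is a limit of such forms in the
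graph norm \cite[\S1.2 and \S2.1]{Ho1}. So (\ref{apriori}) holds in general.
\end{proof}

\begin{cor}\label{step}
For real $a$ and $f\in\Dom_q$,
$\|\sigma^af\|_s\lesssim\|\sigma^a\dd f\|_p+\|\sigma^{a-1}f\|_p$.
\end{cor}

\begin{proof}
Multiply (\ref{locest}) by $\rho^{a+2n/s}$, use $2n(1/p-1/s)<1$, and sum over the
covering.
\end{proof}

For comparison, the representation in \cite{Eh1} bounds $\|\gamma^3f\|_s$ by
$\|\gamma^2\dd f\|_p+\|f\|_p$ when $1/s>1/p-1/(2n+2)$. Iteration of either
inequality accumulates weights. The next section avoids this loss.

\section{Quotients of weights}\label{secw}

Until Proposition \ref{mass} the metric is Euclidean and $\|\cdot\|$ is the
$L^2$ norm. We write $\varphi''$ for the complex Hessian of $\varphi$. For a
bounded pseudoconvex open set $\Omega\subset\mathbb C^n$, let $P_j$ be the
orthogonal projection of $L^2_{0,j}(\Omega)$ onto $\ker\db$.

\begin{prop}\label{quot}
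Let $0\le j<n$ and let $\varphi,\psi,\lambda$ be positive smooth functions on
$\Omega$. Suppose that
$|\partial\log\varphi|+|\partial\log\psi|\le C/\lambda$, and that
$-\varphi''/\varphi-\psi''/\psi$ has trace at least $1/(C\lambda^2)$ on every
complex subspace of dimension $j+1$. Then
\[
\int_\Omega|P_jf|^2\frac\varphi\psi\le C'\int_\Omega|f|^2\frac\varphi\psi,
\qquad f\in L^2_{0,j}(\Omega),
\]
where $C'$ depends only on $C$ and $n$.
\end{prop}

Plurisuperharmonic twisting factors were used by Berndtsson \cite{Be}, and
Berndtsson and Charpentier \cite{BC} bounded the Bergman projection for weights
such as $(-r)^{-\theta}$, $0<\theta<1$, with $r$ plurisubharmonic. Conditions on
sums of eigenvalues occur in the work of Herbig and McNeal \cite{HM} on $P_j$.
The point here is that two functions can be used at once.

\begin{proof}
Exhaust $\Omega$ by smooth pseudoconvex open sets. The corresponding projections
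of $f$, extended by zero, converge weakly to $P_jf$. Indeed, any weak limit is
closed and differs from $f$ by a form orthogonal to $\ker\db$. So we may assume
that $\Omega$ is smooth and that the three functions are smooth and positive on
$\overline\Omega$.

Write $u=f-P_jf=\dbs v$. Let $k$ be the projection of $v/\psi$ onto $\ker\db$ in
$L^2(\psi\,dV)$. Then $v-\psi k$ is orthogonal to $\ker\db$, so it lies in
$\ker\dbs$. Thus
\[
\db k=0,\qquad k\in\Dom(\dbs),\qquad u=\dbs(\psi k).
\]
Put $u'=\dbs(\varphi k)$ and $x=\dbs k$. Let $k_\varphi$ be the contraction of
$k$ with $\partial\varphi$, and define $k_\psi$ likewise. Then $u=\psi x-k_\psi$
and $u'=\varphi x-k_\varphi$.

For a positive function $\eta\in C^2(\overline\Omega)$, the twisted
Morrey-Kohn-H\"ormander identity and the density lemma \cite[Chapter 2]{St} give
\[
\int\eta\big(|\db k|^2+|x|^2\big)\ge2\re(k_\eta,x)-\int\eta''(k,k).
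\]
Here $\eta''(k,k)=\sum'_J\sum_{i,l}\eta_{i\bar l}k_{iJ}\overline{k_{lJ}}$, and we
have dropped the nonnegative gradient and boundary terms. Take
$\eta=\varphi\psi$ and expand $\eta''$. By the trace condition,
\[
\int\varphi\psi|x|^2-2\re(\psi k_\varphi+\varphi k_\psi,x)
+2\re(k_\varphi,k_\psi)\ge\frac1C\int\frac{\varphi\psi}{\lambda^2}|k|^2 .
\]
The left side equals $2\re(u,u')-\int\varphi\psi|x|^2$. With the gradient bounds
this yields
\[
2\re(u,u')\ge\int\varphi\psi\Big(|x|^2+\frac{|k|^2}{C\lambda^2}\Big)
\gtrsim\int\frac\varphi\psi|u|^2+\int\frac\psi\varphi|u'|^2 .
\]
Finally $(u,u')=(f,u')$, because $u'$ is orthogonal to $\ker\db$. The
Cauchy-Schwarz inequality now bounds $u$, and so $P_jf$, by $f$.
\end{proof}

Fix $x_0\in\Sigma$ and coordinates in which the metric of $X$ is Euclidean at
$x_0$. Let $B$ be a small ball about $x_0$. Then $\Omega=D\cap B$ is
pseudoconvex. We compute $\gamma$ and $\sigma$ in the Euclidean metric, which
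changes them by bounded factors. For $\zeta\in\Omega$ and a large constant
$M\ge1$ put
\[
y=z-\zeta,\qquad\lambda^2=|y|^2+M^2\rho^2 .
\]
By (\ref{lip}), $\sigma\lesssim\lambda$ on $\Omega$. All constants below are
independent of $\zeta$.

\begin{lemma}\label{proj}
For suitable $B$ and $M$, and all small $\delta\ge0$, the projection $P_j$ is
uniformly bounded in the norm $\|\lambda^{-e-\delta}f\|$ if $e$ is an integer and
one of the following holds:
\[
i)\ 1\le e\le j+1;\qquad ii)\ j=0,\ e=2;\qquad iii)\ j\ge n-1,\ e=n+1 .
\]
\end{lemma}

\begin{proof}
Since $P_n=I$, let $j<n$. Choose $\kappa>0$ with $r''\ge2\kappa I$ on $B$ and put
\[
\psi=\kappa\lambda^2-r .
\]
Then $\kappa\lambda^2\le\psi\lesssim\lambda^2$, $|\partial\psi|\lesssim\lambda$,
and $-\psi''/\psi\ge c_1\lambda^{-2}I$. These constants do not depend on $M$, and
they persist when $B$ shrinks.

It suffices to find $\varphi_0\approx\lambda^{2-2e}$ with
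$|\partial\log\varphi_0|\lesssim1/\lambda$ such that $\varphi_0''$ has
nonpositive trace on subspaces of dimension $j+1$. Indeed, for
$\varphi=\varphi_0\lambda^{-2\delta}$ we have
$\varphi''/\varphi=\varphi_0''/\varphi_0+O(\delta\lambda^{-2})$. So Proposition
\ref{quot} applies for small $\delta$, with
$\varphi/\psi\approx\lambda^{-2e-2\delta}$.

$Case\ i)$. Take $\varphi_0=\lambda^{2-2e}$. The traces of
$-\varphi_0''/\varphi_0$ are at least $(e-1)(j+1-e)\lambda^{-2}\ge0$.

$Case\ ii)$. Take the pluriharmonic function $\varphi_0=\re(1/w)$, where
\[
w=M^2\rho^2-r(\zeta)-2\sum r_l(\zeta)y_l-\sum r_{il}(\zeta)y_iy_l .
\]
For small $B$, Taylor's formula gives $\re w\ge M^2\rho^2+\kappa|y|^2$ on
$\Omega$. Also $|w|\lesssim\lambda^2$ and $|\partial w|\lesssim\lambda$, so
$\varphi_0$ has the required properties.

$Case\ iii)$. Take $\varphi_0=\psi\lambda^{-2n-2}$, which imitates the Kelvin
transform of $\psi$. Let $\Delta=\sum\partial_l\bar\partial_l$ and let
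$E=\sum(y_l\partial_l+\bar y_l\bar\partial_l)$. Differentiation gives
\[
\frac{\Delta\varphi_0}{\varphi_0}=\frac{\Delta\psi}\psi+\frac{n+1}{\lambda^2}
\left[\frac{2\psi-E\psi}\psi-(n+2)\frac{M^2\rho^2}{\lambda^2}\right].
\]
The operator $2-E$ annihilates quadratic forms in $y$. Hence
\begin{align*}
2\psi-E\psi&=2\kappa M^2\rho^2-2r(\zeta)-2\re\sum r_l(\zeta)y_l+O(|y|^3)\\
&\le2\kappa M^2\rho^2+C(M^{-1}+|y|)\lambda^2 .
\end{align*}
As $\psi\ge\kappa\lambda^2$, the bracket is at most $C(M^{-1}+|y|)/\kappa$. Since
$\Delta\psi/\psi\le-nc_1\lambda^{-2}$, we get $\Delta\varphi_0\le0$ for $M$ large
and $B$ small.
\end{proof}

The next lemma uses Catlin's device \cite{Ca} of a bounded function with large
Hessian.

\begin{lemma}\label{solve}
Let $B$ be small, $t\in\mathbb R$ and $i\in\{0,1\}$. For every $\db$-closed
$g\in L^2_{0,j}(\Omega)$, $j\ge1$, there is $u\in L^2$ with $\db u=g$ and
$\|\lambda^t\sigma^{i-1}u\|\lesssim\|\lambda^t\sigma^ig\|$.
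\end{lemma}

\begin{proof}
We have $(\gamma^2)''(\xi,\xi)\ge\sum_l|\sum_kr_{l\bar k}\bar\xi_k|^2
-C\gamma|\xi|^2$, so $(\gamma^2)''\gtrsim I$ near $x_0$. Let
$\theta=\gamma^2/\sigma^2\in[0,1]$. Differentiating $\theta\sigma^2=\gamma^2$
twice gives
\[
\sigma^2\theta''(\xi,\xi)=\big((1-\theta)(\gamma^2)''+\theta r''\big)(\xi,\xi)
-2\re\big(\partial\theta(\xi)\,\overline{\partial\sigma^2(\xi)}\big).
\]
Since $|\partial\sigma^2|\lesssim\sigma$, we get
$(e^{K\theta})''\gtrsim\sigma^{-2}I$ for large $K$. The Hessians of
$\log\lambda^2$ and $\log\sigma^2$ are $O(\sigma^{-2})$. So for large $K'$ the
function
\[
\Phi=K'e^{K\theta}-t\log\lambda^2+(1-i)\log\sigma^2
\]
satisfies $\Phi''\ge\sigma^{-2}I$. H\"ormander's theorem
\cite[Lemma 4.4.1]{Ho2}, applied on an exhaustion of $\Omega$, gives a solution
with $\int|u|^2e^{-\Phi}\le2\int\sigma^2|g|^2e^{-\Phi}$.
\end{proof}

We return to the metric of $X$. For $\zeta\in D$ put
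$\lambda_\zeta(z)=d(z,\zeta)+\sigma(\zeta)$. On $\Omega$ this is comparable to
$\lambda$.

\begin{prop}\label{mass}
There is $\delta>0$ such that the following hold uniformly in $\zeta\in D$.
\begin{enumerate}
\item[i)] For $t=n-m+\delta$ and $f\in\Dom_q$,
\[
\|\lambda_\zeta^{-t}f\|_2\lesssim\|\lambda_\zeta^{-t}\sigma\dd f\|_2+\|f\|_2 .
\]
\item[ii)] Let $t=n-m_++\delta$, or let $n=2$, $q=1$, $t=3+\delta$. If
$F\in\mathscr F_q$ has the datum $g$, then
\[
\|\lambda_\zeta^{-t}F\|_2\lesssim
\|\lambda_\zeta^{1-t}g\|_2+\|F\|_2+\|\dd F\|_2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $\zeta$ away from $\Sigma$ we have $\lambda_\zeta\approx1$, and there is
nothing to prove. As $\Sigma$ is compact, it is enough to consider $\zeta$ near a
point $x_0\in\Sigma$ as above.

On $\Omega$ the inner product of $X$ is $(f,f')_X=(Af,f')$, where $A$ preserves
degrees and $A(x_0)=I$. The adjoint $\dbs$ now refers to $X$, while
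$P=\bigoplus P_j$ remains Euclidean. Choose $\chi\in C_c^\infty(B)$ equal to $1$
near $x_0$. We take its support so small that there $|A-I|$ times the bound in
Lemma \ref{proj} is at most $1/2$.

Let $f\in\Dom_j$, $j\ge1$, be supported in $\operatorname{supp}\chi$. Let $t=0$,
or let $t=e+\delta$ be allowed for $P_j$ in Lemma \ref{proj}. We claim that
\begin{equation}\label{core}
\|\lambda^{-t}f\|\lesssim
\|\lambda^{-t}\sigma\db f\|+\|\lambda^{-t}\sigma\dbs f\| .
\end{equation}
Write
\[
f=(I-P)f+PAf-P(A-I)f .
\]
The last term is absorbed into the left side of (\ref{core}). The first equals
$(I-P)u$, where $u$ solves $\db u=\db f$ by Lemma \ref{solve} with $i=0$ and
exponent $-t$. It is therefore bounded by $\|\lambda^{-t}\sigma\db f\|$. For the
second term, let $\phi\in L^2_{0,j}(\Omega)$ and solve $\db v=P\phi$ by Lemma
\ref{solve} with $i=1$. Being self-adjoint, $P$ is also bounded in the norm
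$\|\lambda^t\phi\|$. Since $f$ vanishes near $\partial B$,
\[
|(PAf,\phi)|=|(f,\db v)_X|=|(\dbs f,v)_X|
\lesssim\|\lambda^{-t}\sigma\dbs f\|\,\|\lambda^t\phi\| .
\]
This proves (\ref{core}).

For $\zeta$ close to $x_0$, $\lambda_\zeta$ is bounded below wherever
$\chi\ne1$. So $i)$ follows from (\ref{core}) applied to $\chi f$.

For $ii)$ let $h=\dd F-g$ and $\beta=\dbs(\chi F)$. On $\Omega$ put
\[
g'=\beta+\db(\chi F)-h=\chi g-(1-\chi)h+O(|d\chi||F|).
\]
Then $\|\lambda^{1-t}g'\|$ is bounded by the right side of $ii)$. The form
$g'-\beta$ is closed and $PA\beta=0$. Hence
\[
\beta=(I-P)g'-P(A-I)\beta .
\]
Lemma \ref{proj} allows the exponent $t-1$ in all degrees $\ge q-1$, and the
exponent $t$ in all degrees $\ge q$. The first fact gives
$\|\lambda^{1-t}\beta\|\lesssim\|\lambda^{1-t}g'\|$. The same bound holds for
$\db(\chi F)$, which is the part of $g'-\beta$ of degree greater than $q$. By the
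second fact we may apply (\ref{core}) to each $\chi F_j$. Since
$\sigma\lesssim\lambda$, this proves $ii)$.
\end{proof}

\section{Integral representation}

Compactness results such as the following go back to Henkin and Iordan
\cite{HI}. In our setting it follows quickly from (\ref{core}).

\begin{lemma}\label{compact}
For $q\ge1$, the space $\Dom_q$ with the graph norm embeds compactly in $L^2$.
\end{lemma}

\begin{proof}
Let $f_i$ be bounded in the graph norm and tend weakly to $0$. By interior
ellipticity $f_i\to0$ in $L^2_{loc}(D)$. By Corollary \ref{step}, $\sigma f_i$ is
bounded in some $L^s$, $s>2$. Hence $f_i\to0$ in $L^2(\{\sigma\ge\epsilon\})$ for
every $\epsilon>0$.

Near $x_0\in\Sigma$ put $\chi_\epsilon=\chi\,\xi(\sigma^2/\epsilon^2)$, where
$\xi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
$\sigma|d\chi_\epsilon|$ is bounded, and it is $O(\epsilon)$ where
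$\sigma<\epsilon$. So (\ref{core}) with $t=0$ gives
$\limsup_i\|\chi_\epsilon f_i\|_2\lesssim\epsilon$. We cover $\Sigma$ by finitely
many such neighborhoods and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
By Lemma \ref{compact}, the harmonic spaces of positive degree are finite
dimensional and $\db$ has closed range in every degree. So all $T_j$ are bounded
on $L^2$, $T_j^\ast$ is the minimal solution operator for $\dbs$, and
(\ref{hodge}) holds.

For every $t$ we have
\begin{equation}\label{avmass}
\av{F}_{2,2B_\zeta}\lesssim\rho^{t-n}\|\lambda_\zeta^{-t}F\|_2 .
\end{equation}
Take $t=n-m_++\delta$. If $F\in\mathscr F_q$ has the datum $g$, Propositions
\ref{local} and \ref{mass} give
\begin{equation}\label{master}
\rho^{m_+}\av{F}_{s,B_\zeta}\lesssim\rho^{1+m_+}\av{g}_{p,2B_\zeta}
+\rho^\delta\big(\|\lambda_\zeta^{1-t}g\|_2+\|F\|_2+\|\dd F\|_2\big).
\end{equation}
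We apply this to each of the three operators.

$Case\ a)$. A harmonic form $F$ of degree $\ge q$ has the datum $0$. By
(\ref{master}) and Proposition \ref{mass},
\begin{equation}\label{harm}
\|\sigma^{m_+}F\|_\infty+\|\lambda_\zeta^{-t}F\|_2\lesssim\|F\|_2 .
\end{equation}

$Case\ b)$. Let $g$ have degree $q-1$ and let $F=T^\ast_{q-1}g$. Then $\db F=0$,
and $g-\dbs F$ is the projection of $g$ onto $\ker\db$. So $g$ is a datum for
$F$.

$Case\ c)$. Let $g$ have degree $q+1$ and let $F=T_qg+T^\ast_{q+1}g$. Then
$F\in\mathscr F_q$ and $\dd F=g-H_{q+1}g$. By (\ref{harm}), the term $H_{q+1}g$
adds $O(\|g\|_2)$ to the right side of (\ref{master}).

In all cases $\|F\|_2+\|\dd F\|_2\lesssim\|g\|_2$, where $F=H_qg$ in case $a)$.
Also $\rho^\delta\lambda_\zeta^{1-t}\lesssim\lambda_\zeta^{1-n}$. Therefore
\begin{equation}\label{sest}
\rho^{m_+}\av{Sg}_{s,B_\zeta}\lesssim
\rho\av{g}_{p,2B_\zeta}+\|\lambda_\zeta^{1-n}g\|_2 .
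\end{equation}
The last term is at most a constant times $\inf_{B_\zeta}J$, where
\[
J(z)^2=\int_D|g(x)|^2d(x,z)^{2-2n}\,dV(x).
\]
Since $2/p-2/s\le1/(n+1)<1/n$, Young's inequality gives
$\|J\|_s\lesssim\|g\|_p$ on a compact set containing all the balls $B_\zeta$.
Multiplying (\ref{sest}) by $\rho^{2n/s}$, we obtain
\[
\|\sigma^{m_+}Sg\|_{L^s(D\cap B_\zeta)}\lesssim
\|g\|_{L^p(D\cap2B_\zeta)}+\|J\|_{L^s(B_\zeta)} .
\]
As $s\ge p$, summation over the covering gives
$\|\sigma^{m_+}Sg\|_s\lesssim\|g\|_p$.

Now let $p>2n+2$ and $s=\infty$. The map $g\mapsto Sg(z)$ on $L^p$ has norm
$O(\sigma(z)^{-m_+})$. By the H\"older estimate in Proposition \ref{local}, it
depends continuously on $z$ in norm. The Riesz representation theorem gives a
measurable kernel with
$\|\mathscr S(\cdot,z)\|_{p'}\lesssim\sigma(z)^{-m_+}$. The kernel is determined
by its action on bounded forms, so it does not depend on $p$. Finally, $p'$ takes
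all values between $1$ and $(2n+2)/(2n+1)$, and $D$ has finite volume.
\end{proof}

\section{Estimates}

From now on $t=n-m+\delta$. By (\ref{avmass}) and Proposition \ref{mass} $i)$,
\begin{equation}\label{last}
\av{f}_{2,2B_\zeta}\lesssim
\rho^{\delta-m}\big(\|\lambda_\zeta^{-t}\sigma\dd f\|_2+\|f\|_2\big),
\qquad f\in\Dom_q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sup}]
We first show that
\begin{equation}\label{vol}
\int_{D\cap\{\lambda_\zeta\le R\}}\sigma^{2-2b}\,dV\lesssim R^{2n+2-2b},
\qquad R\lesssim1 .
\end{equation}
For $b\le1$ this follows from $\sigma\lesssim\lambda_\zeta$. For $b>1$ only a
neighborhood of $\Sigma$ matters. Near a point of $\Sigma$, some $\nu$ real first
derivatives of $r$ form part of a coordinate system. Call them
$x'\in\mathbb R^\nu$. Then $\sigma\gtrsim|x'|$, and (\ref{vol}) follows because
$2b-2<\nu$.

Normalize the right side of (\ref{new}) to be $1$. We use (\ref{vol}) for
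$R=2^k\rho\lesssim1$, $k\ge0$. Since $1-b\ge-a$ and $m-\delta-a<0$,
\[
\|\lambda_\zeta^{-t}\sigma\dd f\|_2^2\lesssim\sum_RR^{2(m-\delta+1-b)}
\lesssim\sum_RR^{2(m-\delta-a)}\lesssim\rho^{2(m-\delta-a)} .
\]
So $\av{f}_{2,2B_\zeta}\lesssim\rho^{-a}$ by (\ref{last}). Proposition
\ref{local} with $s=\infty$ gives
$|f(\zeta)|\lesssim\rho^{1-b}+\rho^{-a}\lesssim\rho^{-a}$, which is (\ref{new}).

For the converse let $\zeta$ tend to a point of $\Sigma$. After dilation the
boundary is uniformly smooth, so $D\cap B_\zeta$ contains a ball of radius
comparable to $\rho$. Test (\ref{new}) with a bump form of height one supported
in that ball. We get $\rho^a\lesssim\rho^{b-1}+\rho^n$. As $b-1<n$, this forces
$a\ge b-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
$i)$. Here $m=-1$. Normalize so that $\|\dd f\|_p+\|f\|_2=1$. By H\"older's
inequality,
\[
\|\lambda_\zeta^{-t}\sigma\dd f\|_2\lesssim
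\|\lambda_\zeta^{-n-\delta}\dd f\|_2\lesssim\rho^{-\delta-2n/p}.
\]
By (\ref{last}), the right side of (\ref{locest}) is $O(\rho^{1-2n/p})$, and
$1-2n/p\ge\alpha$. Thus $|f|\lesssim\sigma^\alpha$, and the $C^\alpha$ seminorms
of $f$ on the sets $D\cap B_\zeta$ are uniformly bounded. If
$z\in D\setminus B_\zeta$, then $\sigma(z)+\sigma(\zeta)\lesssim d(z,\zeta)$ by
(\ref{lip}). In that case $|f(z)|+|f(\zeta)|\lesssim d(z,\zeta)^\alpha$.

$ii)$. Let $\mathbf B$ be the Bergman projection, let $g\in L^p(D)$ with
$2<p<\infty$, and put $F=T_0^\ast g$. Then $\dd F=g-\mathbf Bg$, and $g$ is a
datum for $F$. We use the second term on the left of (\ref{locest}), together
with (\ref{avmass}) and Proposition \ref{mass} $ii)$ for $t=3+\delta$. This gives
\[
\av{\mathbf Bg}_{p,B_\zeta}\lesssim
\av{g}_{p,2B_\zeta}+\rho^\delta\|\lambda_\zeta^{-2-\delta}g\|_2 .
\]
The real dimension is four. A dyadic decomposition therefore bounds the last term
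by a constant times $\inf_{B_\zeta}(\mathscr M|g|^2)^{1/2}$, where $\mathscr M$
is the Hardy-Littlewood maximal operator and $g$ is extended by zero. Since
$\mathscr M$ is bounded on $L^{p/2}$, summation over the covering gives
$\|\mathbf Bg\|_p\lesssim\|g\|_p$. The case $1<p<2$ follows by duality.
\end{proof}

\end{document}
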